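\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Section rings and symplectic compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sacc\`a's criterion for a quasi-projective Lagrangian
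fibration to have a $\Q$-factorial terminal symplectic compactification. The
compactification is a terminalization of the Proj of the section ring of a very
ample line bundle on the open variety. An elementary bound on poles, obtained by
differentiating along curves, identifies this ring with an adjoint ring of log
general type. This replaces the termination arguments and the theory of
degenerate divisors used in earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

This note is motivated by the following question.

\begin{question}
Suppose that $M_U\to U$ is a Lagrangian fibration over an open subset of a
variety $B$. Can a symplectic compactification over $B$ be read off from the
sections of an ample line bundle on $M_U$?
\end{question}

Many Lagrangian fibrations, such as families of intermediate Jacobians, are at
first defined only over part of their natural base. Compactifying them by hand,
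as in \cite{LSV}, requires a close study of the degenerate fibers. Sacc\`a showed
that, if mild singularities are allowed, it is enough to know the fibration in
codimension one. We refer to \cite{Sacca,LLX} and to the survey \cite{BMS} for
applications, and to Definitions \ref{def-sympl} and \ref{def-lagr} for the
terminology.

\begin{thmintro}[{Sacc\`a, \cite[Theorem 1]{Sacca}}]\label{thm1}
Let $U$ be a dense open subset of a normal quasi-projective variety $B$, and let
$(M_U,\sigma)$ be a quasi-projective $\Q$-factorial terminal symplectic variety.
Consider a surjective morphism $\pi_U:M_U\to U$ whose restriction over some dense
open subset $U^\circ\subseteq U$ is a Lagrangian fibration. Assume that
\begin{enumerate}
\item[(a)] $B\setminus U$ has codimension at least two in $B$;
\item[(b)] $\sigma$ is the restriction of a holomorphic form on a smooth
compactification of $M_U^{sm}$.
\end{enumerate}
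Then $\pi_U$ extends to a projective Lagrangian fibration $\pi:M\to B$, where $M$
is a $\Q$-factorial terminal symplectic variety in which $M_U$ is open and dense.

When $B$ is projective, these three conditions are equivalent:
\begin{enumerate}
\item $M$ is non-singular;
\item some projective holomorphic symplectic manifold is birational to $M$;
\item $M$ has a flat smoothing.
\end{enumerate}
\end{thmintro}

The difficulty in constructing $M$ is that the canonical class of a
compactification of $M_U$ is trivial on the general fiber. It is thus not big
over $B$, and \cite{BCHM} does not provide a minimal model. Instead of looking
for one, we answer the question above.

\begin{thmintro}\label{thm2}
In the setting of Theorem \ref{thm1}, regard $\pi_U$ as a morphism to $B$, and
let $H$ be a very ample divisor on $M_U$. Then
\[
\mc R=\bigoplus_{m\ge0}(\pi_U)_*\mc O_{M_U}(mH)
\]
is a finitely generated $\mc O_B$-algebra, and $Z=\Proj_B\mc R$ is a symplectic
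variety, projective over $B$. It contains $M_U$ as an open subset whose
complement has codimension at least two.
\end{thmintro}

Any $\Q$-factorial terminalization of $Z$ can then be taken as $M$.

Here is the idea. Take a smooth model $Y$ of $M_U$, projective over $B$, with
boundary $E$. By (a), a fiber that meets $E$ also meets a vertical divisor
along which all sections over $M_U$ are regular. Comparing multiplicities at two
points of such a fiber shows that a section of $mH$ has poles of order at most
$cm$ along $E$, with $c$ independent of $m$. By (b), $K_Y$ is effective and
supported off $M_U^{sm}$, so allowing further poles along $K_Y$ adds no sections.
Hence $\mc R$ is the section ring of a multiple of
$K_Y+\frac12E+\frac1{2c}H$, and this divisor \emph{is} big over $B$.

\subsection*{Relation to other work}
The proof in \cite{Sacca} extends that of \cite[Theorem 1.6]{IntJac}. It runs a
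minimal model program with scaling and shows that, unless the program stops, the
scaling numbers tend to zero. It then uses Lai's lemma on degenerate divisors
\cite[Lemma 2.10]{Lai}, which goes back to \cite[III.5]{Nakayama}, to see that
the components of the canonical divisor are eventually contracted. Liu--Liu--Xu
\cite[Theorem 3.1]{LLX} give a shorter account for $M_U$ smooth and $B$
projective. They take termination from the theorem of Hacon--Xu on good minimal
models \cite[Theorem 1.1]{HX} (or from \cite[Proposition 2.5]{Lai}) and apply
Lai's lemma to the output. One could also invoke Birkar's termination theorem for
very exceptional divisors \cite[\S3]{Birkar}.

Each of these routes needs, on top of \cite{BCHM}, a termination statement
outside the big case and a negativity lemma for vertical divisors. We keep from
\cite{BCHM} only finite generation in the big case and the existence of
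terminalizations. The rest is replaced by Section \ref{sect-poles}, where the
only numerical input is the degree of a line bundle on a curve. No sequence of
flips has to be followed, and boundary divisors are treated in the same way
whatever the codimension of their image in $B$. Our simplification concerns the
construction of $M$. The equivalence of (1), (2) and (3) is deduced from theorems
of Namikawa and Kawamata just as in \cite{Sacca} and \cite[\S6]{GLR}.

Several ideas below are borrowed. Compactifying by the Proj of a ring of sections
is classical \cite{BB}. Writing a section ring on a $K$-trivial variety as an
adjoint ring is a standard device; see \cite[Corollary 3.7]{KKL}. The bound on
poles is a close relative of the results on vertical divisors in
\cite[III.5]{Nakayama} and \cite[\S3]{Birkar}, although its proof does not use
them. It rests on an inequality of Izumi type (cf.\ \cite{Izumi,BFJ}), which we
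prove by differentiating along a curve, a technique known from multiplicity
estimates on Fano manifolds \cite{Nadel,HK}.

\subsection*{Structure of the paper}
Section \ref{sect-proof} derives Theorem \ref{thm2}, and then Theorem
\ref{thm1}, from the bound on poles. That bound, Proposition \ref{prop-poles}, is
proved in Section \ref{sect-poles}, which is independent of the rest. Varieties
are irreducible and defined over $\C$.

\section{Proof of Theorem \ref{thm1}}\label{sect-proof}

We first fix the terminology and state what we use from \cite{BCHM}.

\begin{defin}[\cite{Beauville}]\label{def-sympl}
A \emph{symplectic variety} is a normal quasi-projective variety $V$ together
with a closed non-degenerate $2$-form on $V^{sm}$ whose pullback to every
resolution of $V$ is holomorphic.
\end{defin}

\begin{defin}\label{def-lagr}
A \emph{Lagrangian fibration} is a proper surjective morphism with connected
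fibers from a symplectic variety $(V,\sigma)$ to a normal variety, such that a
general fiber $F$ has dimension $\frac12\dim V$ and $\sigma$ restricts to zero on
$F\cap V^{sm}$.
\end{defin}

\begin{thm}[{\cite[Theorem 1.2(3) and Corollary 1.4.3]{BCHM}}]\label{thm-bchm}
\leavevmode
\begin{enumerate}
\item[(i)] Let $f:Y\to B$ be a projective morphism of quasi-projective varieties,
and let $\Delta$ be a $\Q$-divisor such that $(Y,\Delta)$ is klt and $K_Y+\Delta$
is $f$-big. Then $\bigoplus_{m\ge0}f_*\mc O_Y(\lfloor m(K_Y+\Delta)\rfloor)$ is a
finitely generated $\mc O_B$-algebra.
\item[(ii)] A quasi-projective variety $Z$ with canonical singularities has a
$\Q$-factorial terminalization, that is, a crepant projective birational morphism
$M\to Z$ with $M$ terminal and $\Q$-factorial.
\end{enumerate}
\end{thm}

From now on we are in the setting of Theorem \ref{thm1}, and $\dim M_U=2n$. Two
standard observations will be used repeatedly.

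\begin{rem}\label{rem-form}
Holomorphic forms on smooth complete varieties are birational invariants, and
every smooth variety is open in a smooth complete one. So by (b) the form
$\sigma$ is regular on every smooth variety birational to $M_U$. Consequently a
normal quasi-projective variety birational to $M_U$ is symplectic as soon as
$\sigma^n$ vanishes along none of its prime divisors (cf.\ \cite[\S3]{Sacca}).
\end{rem}

\begin{rem}\label{rem-fibers}
Let $f:Y\to B$ be a proper morphism from a normal variety. Suppose that some
dense open subset of $f^{-1}(U^\circ)$ is proper and surjective over $U^\circ$,
with connected fibers. This subset is also closed in $f^{-1}(U^\circ)$, hence
equal to it. The finite part of the Stein factorization of $f$ is then
birational, and so is an isomorphism because $B$ is normal. Thus
$f_*\mc O_Y=\mc O_B$, and $f$ is surjective with connected fibers.
\end{rem}

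\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Finite generation.} Use $H$ to embed $M_U$ in some $\P^r$, and hence as a
locally closed subvariety of $\P^r\times B$. Let $Y$ be a projective resolution
of its closure, let $f:Y\to B$ be the induced projective morphism, and let
$W\subseteq Y$ be the preimage of $M_U$. We choose the resolution to be an
isomorphism over $M_U^{sm}$ and such that $E=Y\setminus W$ is a simple normal
crossing divisor. Let $L$ be the pullback to $Y$ of a general hyperplane of
$\P^r$; we may assume that the same hyperplane cuts out $H$. Then $L$ is $f$-big,
and $E+L$ has simple normal crossings by Bertini's theorem. By Remark
\ref{rem-form}, the canonical divisor $K_Y:=\dv(\sigma^n)$ is effective. It does
not meet the open subset $M_U^{sm}$ of $Y$.

Since $M_U$ is normal, the proper birational morphism $W\to M_U$ has connected
fibers. By Remark \ref{rem-fibers}, $f$ has connected fibers and $f(E)$ is
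disjoint from $U^\circ$. By (a), $f(W)=U$ contains every codimension one point of
$B$. Proposition \ref{prop-poles} below therefore gives an integer $c\ge1$ with
\[
(f|_W)_*\mc O_W(mL)=f_*\mc O_Y(m(L+cE))\qquad\text{for all }m\ge0.
\]
Set
\[
\Delta=\tfrac12E+\tfrac1{2c}L,\qquad N=2c(K_Y+\Delta)=L+cE+2cK_Y.
\]
The pair $(Y,\Delta)$ is klt, and $N$ is $f$-big because $N\ge L$. We have
\begin{equation}\label{eq-chain}
\mc R_m\subseteq(f|_W)_*\mc O_W(mL)=f_*\mc O_Y(m(L+cE))
\subseteq f_*\mc O_Y(mN)\subseteq\mc R_m.
\end{equation}
The first inclusion is pullback to $W$, and the second holds because $K_Y\ge0$.
The third holds because $N$ restricts to $H$ on $M_U^{sm}$, and sections of $mH$
extend across the singular locus of the normal variety $M_U$. So all the terms of
\eqref{eq-chain} are equal, and $\mc R$ is a Veronese subalgebra of the algebra in
Theorem \ref{thm-bchm}(i). It is thus finitely generated, with $\mc R_0=\mc O_B$.

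\emph{The variety $Z$.} It follows that $Z$ is projective over $B$. It is a
normal variety, since the section ring of a line bundle on a normal variety is an
integrally closed domain. As $H$ is ample, the natural map $M_U\to Z$ is an open
immersion \cite[4.6.3]{EGA}. Replacing $H$ by a multiple does not change $Z$, so
we may assume that $\mc R$ is generated in degree one. Then $\mc O_Z(1)$ is a
relatively ample line bundle extending $\mc O_{M_U}(H)$.

Suppose that $Z\setminus M_U$ contains a prime divisor $\Gamma$, and work over an
affine open subset of $B$ that meets the image of $\Gamma$. For $m\gg0$ the sheaf
$\mc O_Z(\Gamma)\otimes\mc O_Z(m)$ is globally generated, so $\mc O_Z(m)$ has a
rational section with a pole along $\Gamma$ and no other pole. This section is
regular on $M_U$, so it belongs to $\mc R_m$. But the elements of $\mc R_m$ are
regular on all of $Z=\Proj_B\mc R$, a contradiction. Hence $Z\setminus M_U$ has
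codimension at least two, and $Z$ is symplectic by Remark \ref{rem-form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Z$ be as in Theorem \ref{thm2}. The form $\sigma^n$ trivializes $K_Z$ and is
regular on a resolution, so $Z$ has canonical singularities. Let $h:M\to Z$ be a
$\Q$-factorial terminalization, given by Theorem \ref{thm-bchm}(ii). Since $h$ is
crepant, $\sigma^n$ vanishes along no divisor of $M$, and $M$ is symplectic by
Remark \ref{rem-form}.

The morphism $h$ is an isomorphism over $M_U$. Indeed, it is small there, because
it is crepant and $M_U$ is terminal. As $M_U$ is $\Q$-factorial, an $h$-ample
divisor on $h^{-1}(M_U)$ is then the pullback of its pushforward. So $h$ contracts
no curve over $M_U$, and Zariski's main theorem applies.

Thus $M_U$ is a dense open subset of $M$, and the projective morphism
$\pi:M\to Z\to B$ extends $\pi_U$. By Remark \ref{rem-fibers}, $\pi$ is
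surjective with connected fibers and agrees with $\pi_U$ over $U^\circ$. It is
therefore a Lagrangian fibration.

Finally, let $B$ be projective. Condition (1) trivially implies (2) and (3), and
the converses are contained in Proposition \ref{prop-smooth}.
\end{proof}

\begin{prop}[{\cite{Namikawa}, \cite[\S6]{GLR}}]\label{prop-smooth}
A projective $\Q$-factorial terminal symplectic variety $M$ that satisfies
condition \textup{(2)} or condition \textup{(3)} is non-singular.
\end{prop}

\begin{proof}
The Main Theorem of \cite{Namikawa} says that every flat deformation of a
projective $\Q$-factorial terminal symplectic variety is locally trivial. This
settles (3).

Now let $M'$ be a projective holomorphic symplectic manifold birational to $M$.
By \cite[Theorem 1]{Kawamata}, a birational map between projective $\Q$-factorial
terminal varieties with nef canonical class is a composition of flops. So there
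are projective $\Q$-factorial terminal varieties $M'=M_0,\dots,M_k=M$ and small
birational morphisms $M_i\to Z_i\leftarrow M_{i+1}$ to normal projective
varieties. Each $Z_i$ is isomorphic to $M$ in codimension one, and hence is
symplectic. Thus $M_i$ and $M_{i+1}$ are $\Q$-factorial terminalizations of $Z_i$.
By \cite[Corollary 1]{Namikawa}, if one $\Q$-factorial terminalization of a
projective symplectic variety is non-singular, then all of them are. By induction
on $i$, the variety $M$ is non-singular.
\end{proof}

\begin{rem}\label{rem-unique}
The variety $Z$ is the only normal variety, projective over $B$, that contains
$M_U$ with complement of codimension at least two and on which a multiple of $H$
extends to a relatively ample line bundle. Indeed, the relative section ring of
such an extension is a Veronese subalgebra of $\mc R$.
\end{rem}

The next example shows that the poles can grow linearly, and that $Z$ can be
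singular even when $M$ is not.

\begin{example}
Let $S\to\P^1$ be a projective elliptic K3 surface, let $E$ be one component of a
fiber of type $I_2$, and take $M_U=S\setminus E$ and $U=B=\P^1$. Let $H$ be the
restriction of a very ample divisor $L$ on $S$, and put $d=L\cdot E$. The
$\Q$-divisor $L+\frac d2E$ is the pullback of an ample $\Q$-divisor on the nodal
surface obtained by contracting $E$. By Remark \ref{rem-unique} this nodal
surface is $Z$, while $M=S$. For $m$ sufficiently divisible, $mL$ has sections
over $M_U$ with a pole of order exactly $md/2$ along $E$.
\end{example}

\section{Poles along the boundary}\label{sect-poles}

It remains to prove the bound used in \eqref{eq-chain}. Neither the symplectic
form nor the canonical class plays a role in it.

\begin{prop}\label{prop-poles}
Let $f:Y\to B$ be a surjective projective morphism of quasi-projective varieties
with connected fibers, where $Y$ is smooth. Let $E=\sum E_i$ be a reduced divisor
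on $Y$ and set $W=Y\setminus E$. Assume that $f(E)\ne B$ and that $f(W)$ contains
every codimension one point of $B$. Then for each divisor $L$ on $Y$ there is an
integer $c\ge1$ such that
\[
(f|_W)_*\mc O_W(mL)=f_*\mc O_Y(m(L+cE))\qquad\text{for all }m\ge0.
\]
\end{prop}

\begin{proof}
Taking the largest of the constants for a finite affine cover, we may assume that
$B$ is affine. We must show that every $s\in H^0(W,mL)$ has poles of order at
most $cm$ along the $E_i$. It is enough to check this on a basis of each
$H^0(W,mL)$. These bases are countable, as one sees by restricting to an affine
open subset of $W$. Let $\mc S$ be the countable set of those basis elements, in
all degrees $m$, that have a pole on $Y$.

Choose a non-zero regular function $g$ on $B$ that vanishes on $f(E)$, and write
\[
\dv(f^*g)=G+\sum e_iE_i,
\]
where $e_i\ge1$ and $G\ge0$ has no component in $E$. The generic points of
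$\{g=0\}$ have codimension one in $B$. They are therefore images of points of
$W$, which necessarily lie on $G$. Since $f$ is proper, $f(\Supp G)=\{g=0\}$. In
particular, \emph{every fiber of $f$ that meets $E$ also meets $G$.}

For $s\in\mc S$ of degree $m$, viewed as a rational section of $\mc O_Y(mL)$, set
\[
\lambda_s=\max_i\frac{-\ord_{E_i}(s)}{e_i}>0,\qquad
D_s=\dv(s)+\lambda_s\dv(f^*g).
\]
Then $D_s\sim_\Q mL$ and $D_s\ge\lambda_sG\ge0$. Moreover, $\Supp D_s$ does not
contain $E_i$ if the maximum is attained at $i$.

Since $\C$ is uncountable, for each $i$ there is a closed point $y_i\in E_i$ that
lies on none of the countably many $D_s$ with $E_i\not\subseteq\Supp D_s$. Choose
a closed point $y_i'\in\Supp G$ in the same fiber of $f$. This fiber is connected
and projective, so Lemma \ref{lem-mult} below gives a constant $c_i$ for the pair
$(y_i,y_i')$.

Now take $s\in\mc S$ of degree $m$, and an index $i$ with
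$E_i\not\subseteq\Supp D_s$. Then $\mult_{y_i}D_s=0$, and so
\[
\lambda_s\le\mult_{y_i'}D_s\le c_im.
\]
The pole of $s$ along any $E_j$ has order at most $\lambda_se_j$. Hence any
positive integer $c\ge\max_{i,j}c_ie_j$ will do.
\end{proof}

\begin{lemma}\label{lem-mult}
Let $L$ be a divisor on a smooth variety $Y$, and let $y,y'$ be closed points of a
connected projective subset of $Y$. There is a constant $c>0$ such that
\[
\mult_{y'}D+m\le c\,(\mult_yD+m)
\]
for every integer $m\ge0$ and every effective $\Q$-divisor $D\sim_\Q mL$.
\end{lemma}

\begin{proof}
The two points are joined by a chain of irreducible projective curves, and
inequalities of this form can be composed. So we may assume that $y$ and $y'$ lie
on one such curve $C$. Let $\nu:\widetilde C\to Y$ be its normalization, and fix a
line bundle $A$ on $\widetilde C$, of degree $a\ge0$, such that $\nu^*T_Y\otimes A$
is globally generated. The inequality is homogeneous in $(D,m)$, so we may also
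assume that $D=\dv(t)$ for a non-zero $t\in H^0(Y,mL)$.

Let $k=\min_{x\in C}\mult_xD$, so that $k\le\mult_yD$. In local coordinates, the
partial derivatives of $t$ of order less than $k$ vanish along $C$. Those of
order $k$ therefore define a global section
\[
d^kt\in H^0\bigl(\widetilde C,\ \nu^*(\Sym^k\Omega_Y\otimes\mc O_Y(mL))\bigr),
\]
which is non-zero by the choice of $k$. Each derivative of order $k$ has
multiplicity at least $\mult_{y'}D-k$ at $y'$, so $d^kt$ vanishes to at least this
order at a point of $\widetilde C$ above $y'$.

Regard $d^kt$ as a homogeneous polynomial of degree $k$ on $\nu^*T_Y$, and
evaluate it on a general section of $\nu^*T_Y\otimes A$. The result is a non-zero
section of the line bundle $\nu^*\mc O_Y(mL)\otimes A^{\otimes k}$, again with a
zero of order at least $\mult_{y'}D-k$. Taking degrees gives
$\mult_{y'}D-k\le m(L\cdot C)+ka$, and hence
\[
\mult_{y'}D\le(1+a)\mult_yD+m(L\cdot C).
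\]
We can take $c=1+a+|L\cdot C|$.
\end{proof}

\end{document}
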